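\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Regular subalgebras of injective factors]{A direct proof of the classification of regular subalgebras of injective factors}
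\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborty classified the regular subalgebras $B\subset M$ of injective factors that satisfy a relative commutant condition in the continuous cores, and also the triples $A\subset B\subset M$ with $A$ Cartan in $M$. The invariant is an amenable groupoid together with its action on a field of flows. We give one short proof of both theorems, for all types at once. It uses no classification of group actions, no cohomology vanishing theorem and no reduction to isotropy groups. A second order Taylor expansion and the Connes--Feldman--Weiss theorem give a Rokhlin lemma for the groupoid. Two averaging formulas and the Baire category theorem then give the classification.
\end{abstract}

\maketitle

\section{Introduction}

The terminology used below is recalled in Section \ref{prelim}. All von Neumann algebras other than ultrapowers have separable predual.

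\textit{Historical overview:} Let $B\subset M$ be a regular subalgebra with a faithful normal conditional expectation and with $B'\cap M=\Z(B)$. Then $M$ is the crossed product of $B$ by a cocycle action of a discrete measured groupoid, so classifying such inclusions amounts to classifying cocycle actions. For the hyperfinite $\mathrm{II}_1$ factor $M$, this was done by Connes, Feldman and Weiss \cite{CFW} when $B$ is abelian, by Ocneanu \cite{Oc} when $B$ is a factor, and by Popa, Shlyakhtenko and Vaes \cite{PSV} in general, building on \cite{ST85}. On injective factors of type III, actions of amenable groups were classified in a series of works ending with \cite{KaST}. Masuda gave proofs that do not depend on the type \cite{Ma07,Ma13} and treated groupoids in \cite{Ma22}.

\textit{The two main theorems:} We reprove Theorems A and B of Chakraborty \cite{Ch}. As in that paper, the groupoid and the type of $B$ are defined under the standing assumption $B'\cap M=\Z(B)$.

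\begin{namedtheorem}[Theorem A]
For $i=1,2$, let $M_i$ be an injective factor and $B_i\subset M_i$ a regular subalgebra with a faithful normal conditional expectation, such that $\wt B_i'\cap\wt M_i=\Z(\wt B_i)$. Let $\G_i$ and $(\alpha_i,u_i)$ be the associated groupoid and cocycle action. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Some isomorphism $M_1\to M_2$ carries $B_1$ onto $B_2$.
\item $B_1$ and $B_2$ have the same type, and $\md(\alpha_1)\sim_\rho\md(\alpha_2)$ for some isomorphism $\rho:\G_1\to\G_2$.
\end{enumerate}
\end{namedtheorem}

\begin{namedtheorem}[Theorem B]
For $i=1,2$, let $A_i\subset B_i\subset M_i$, where $M_i$ is an injective factor, $A_i$ is Cartan in $M_i$ and $B_i$ is regular in $M_i$. Some isomorphism $M_1\to M_2$ carries $A_1$ onto $A_2$ and $B_1$ onto $B_2$ if and only if condition {\rm(2)} above holds.
\end{namedtheorem}

\textit{Earlier proofs:} The proof of Theorem A in \cite{Ch} first removes the $2$-cocycle by stabilization. It then applies the classification of amenable group actions to each isotropy group. Next, Ocneanu's $1$-cohomology vanishing theorem shows that the resulting cocycle conjugacies are approximately unique. Finally, they are glued along the orbits by the cohomology lemma \cite[Theorem 3.5]{PSV}. The semifinite cases are referred to \cite{PSV,ST85}. Theorem B is proved by a second round of these steps, starting from the classification of group actions on equivalence relations (see \cite{Ma22b}). The approach of \cite{Ma22} also starts from the isotropy groups.

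\textit{Sketch of the new proof:} We use none of these steps. We work with the whole groupoid and keep the $2$-cocycles throughout.
\begin{enumerate}[1.]
\item In a product of independent copies of a unitary $e^{i\varepsilon a}$, the translates can be made to commute while staying apart. So the central sequence algebra contains an abelian subalgebra on which the groupoid acts freely. The orbit relation there is hyperfinite, and this is our Rokhlin lemma (Lemmas \ref{gauss} and \ref{rokhlin}).
\item Rokhlin towers define an asymptotically multiplicative invariant mean. Applying it to the $2$-cocycle identity shows that each of two actions with the same module is a limit of perturbations of the other. Applying it to the $1$-cocycle identity shows that these perturbations are locally unique (Lemmas \ref{mean} and \ref{EU}).
\item It follows that the two cocycle conjugacy classes are comeager in the same Polish space. Hence they coincide (Theorem \ref{actions}).
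\end{enumerate}
Beyond general theory, we import the Connes--Feldman--Weiss theorem and the facts about a single injective factor and a single automorphism listed in Theorems \ref{inj} and \ref{injcartan}. The proof in \cite{Ch} relies on these too. The classification of centrally free actions of amenable groups is the case of Theorem \ref{actions} in which the unit space is a point. We do not discuss the model actions constructed in \cite{Ch}.

\textit{Sources of the ideas:} The expansion in step 1 is the tracial central limit theorem, see Kuperberg \cite{Ku}. The closest use of it that we know is due to Nishihara \cite[Lemma 2.4 and Proposition 2.5]{Ni}, who obtains the Rokhlin property for compact groups from Gaussian unitaries in the central sequence algebra. See also \cite[Section 3]{Ga} for related arguments for C*-algebras. The formulas in step 2 are of the Shapiro type used by Connes \cite{Co75} and Ocneanu \cite{Oc}. The scheme of approximation plus local uniqueness comes from Evans and Kishimoto \cite{EK} and Masuda \cite{Ma07}. We replace their intertwining by the standard category argument behind Effros's theorem and Rosendal's criterion \cite[Proposition 3.2]{BMT}. Lemmas \ref{free} and \ref{cartan}, which translate from inclusions to actions, are known from \cite{Ch,PSV} and are proved again here. The contribution of this paper is the Rokhlin lemma for groupoids and the direct route from it to the classification.

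\section{Preliminaries}\label{prelim}

\subsection{Central sequences and injective factors}
For a von Neumann algebra $P$, we view the standard Hilbert space $L^2(P)$ as a $P$-bimodule. Isomorphisms carry the $u$-topology, which is strong convergence of their canonical implementations. A bounded net $(a_i)$ in $P$ is \emph{central} if $\|a_i\eta-\eta a_i\|\to0$ for all $\eta\in L^2(P)$. Equivalently, $\|[a_i,\psi]\|\to0$ for all $\psi\in P_*$. For bounded nets, $a\approx b$ means that $a_i-b_i\to0$ $*$-strongly. The following rules are immediate, and hold for limits along any filter.
\begin{itemize}
\item Central nets form a $*$-algebra. A net of unitaries $a_i$ is central if and only if $\Ad a_i\to\id$.
\item Multiplication by a central or constant net preserves $\approx$. Central nets commute with constant ones up to $\approx$.
\item If $\gamma_i\to\gamma$ are isomorphisms, then applying $\gamma_i$ preserves centrality and $\approx$, and $\gamma_i(b)\approx\gamma(b)$ for constant $b$.
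\end{itemize}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The sequences that are central along $\omega$, taken modulo $\approx$, form a finite von Neumann algebra $P_\omega$, on which inner automorphisms act trivially. The weak limit along $\omega$ is a faithful normal tracial conditional expectation $\tau:P_\omega\to\Z(P)$. By functional calculus, unitaries lift to unitaries and mutually orthogonal projections lift to mutually orthogonal projections. See \cite[Section 1.1]{Co75} and \cite[Chapter 5]{Oc}.

We write $\wt P$ for the continuous core. An isomorphism $\theta$ extends canonically to an isomorphism $\wt\theta$ of the cores. The restriction of $\wt\theta$ to the centers is an isomorphism $\md(\theta)$ of the flows of weights. Inner automorphisms have trivial module, and so do all automorphisms of factors of type I or $\mathrm{II}_1$. The \emph{type} of a factor is one of $\mathrm I_n$, $\mathrm I_\infty$, $\mathrm{II}_1$, $\mathrm{II}_\infty$, $\mathrm{III}$.

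\begin{theorem}\label{inj}
Let $P$ and $P_1$ be injective factors of the same type, and let $\theta\in\Aut(P)$.
\begin{enumerate}[\rm(i)]
\item In types $\mathrm I$ and $\mathrm{II}_1$ we have $P\cong P_1$. In the other types, every isomorphism between their flows of weights is the module of an isomorphism $P\to P_1$.
\item If $\md(\theta)=\id$, then $\theta$ is a limit of inner automorphisms.
\item If $\theta(a_n)\approx a_n$ for every central sequence $(a_n)$, then $\wt\theta$ is inner.
\end{enumerate}
\end{theorem}

Part (i) is the classification of injective factors \cite{Co76,Kr,Ha} together with the surjectivity of the module \cite[Theorem 1.1]{ST98}. Parts (ii) and (iii) are in \cite{Co75,Co76} for semifinite factors. For type III they are \cite[Theorem 1]{KST}, combined for (iii) with \cite[Proposition 5.4]{HS}.

\subsection{Amenable groupoids and cocycle actions}\label{groupoids}
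Let $\G$ be a discrete measured groupoid with unit space $(X,\mu)$, source map $s$ and target map $t$. Put $\G^x=t^{-1}(x)$. All fields are measurable and null sets are discarded. Fiberwise choices are made measurably by the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Ke}. A \emph{bisection} is a Borel subset of $\G$ on which $s$ and $t$ are injective. It is \emph{full} if both maps are onto $X$.

The groupoid is \emph{amenable} if there is an invariant mean $L^\infty(\G)\to L^\infty(X)$. Equivalently \cite[Section 3.2]{ADR}, there are \emph{Reiter functions} $f_n:\G\to[0,1]$, meaning that
\[
\sum_{k\in\G^x}f_n(k)=1\qquad\text{and}\qquad\sum_{k\in\G^{s(g)}}|f_n(gk)-f_n(k)|\to0\quad\text{for a.e. }g.
\]
The Connes--Feldman--Weiss theorem \cite{CFW} states that an amenable nonsingular countable equivalence relation is an increasing union of subrelations with finite classes.

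A \emph{cocycle action} $(\alpha,u)$ on a field of factors $(B_x)_{x\in X}$ consists of isomorphisms $\alpha_g:B_{s(g)}\to B_{t(g)}$ and unitaries $u(g,h)\in B_{t(g)}$ with
\begin{equation}\label{cocycle}
\alpha_g\alpha_h=\Ad u(g,h)\circ\alpha_{gh},\qquad\alpha_g(u(h,k))\,u(g,hk)=u(g,h)\,u(gh,k).
\end{equation}
We require that $\alpha_x=\id$ for $x\in X$, and that $u(g,h)=1$ if $g$ or $h$ is a unit. A field of unitaries $w_g\in B_{t(g)}$, equal to $1$ on $X$, and a field of isomorphisms $\theta_x$ defined on $B_x$ produce new cocycle actions:
\begin{align*}
w\cdot(\alpha,u)&=\bigl(\Ad w_g\circ\alpha_g,\ w_g\alpha_g(w_h)u(g,h)w_{gh}^*\bigr),\\
\theta\cdot(\alpha,u)&=\bigl(\theta_{t(g)}\alpha_g\theta_{s(g)}^{-1},\ \theta_{t(g)}(u(g,h))\bigr).
\end{align*}
Those of the form $w\cdot\theta\cdot(\alpha,u)$ are called \emph{cocycle conjugate} to $(\alpha,u)$. For a field of unitaries $z_x\in B_x$ we have
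\begin{equation}\label{inner}
(\Ad z)\cdot(\alpha,u)=\bigl(z_{t(g)}\,\alpha_g(z_{s(g)}^*)\bigr)_g\cdot(\alpha,u).
\end{equation}

We use the following dictionary from \cite[Section 2]{PSV}. Let $B\subset M$ be regular, with a faithful normal conditional expectation $E$ and with $B'\cap M=\Z(B)=L^\infty(X)$. Then $M$ is the crossed product by a cocycle action $(\alpha,u)$ of a groupoid $\G$ on the central decomposition $(B_x)_{x\in X}$. Each bisection $S$ gives an isomorphism $\alpha_S:B1_{s(S)}\to B1_{t(S)}$, implemented by a partial isometry $\lambda_S\in M$ with $E(\lambda_S)=1_{S\cap X}$. Two such inclusions are isomorphic if and only if their cocycle actions are cocycle conjugate through an isomorphism of the groupoids. In that case, the isomorphism of the inclusions is given on $B$ by the field $\theta$.

Suppose that $M$ is an injective factor. Then $\G$ is ergodic, so the $B_x$ have a common type, called the type of $B$. They are injective by \cite[Proposition 6.5]{Co76}. Moreover, $\G$ is amenable. Indeed, $1_S\mapsto\lambda_Se_B\lambda_S^*$ embeds $L^\infty(\G)$ in $B'\cap\langle M,e_B\rangle$, and a norm one projection onto $M$ restricts to an invariant mean with values in $B'\cap M=L^\infty(X)$.

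Given $\rho:\G_1\to\G_2$, we write $\md(\alpha_1)\sim_\rho\md(\alpha_2)$ if there is a field of isomorphisms $\phi_x$, from the flow of weights of $B_{1,x}$ to that of $B_{2,\rho(x)}$, with $\phi_{t(g)}\md(\alpha_{1,g})=\md(\alpha_{2,\rho(g)})\phi_{s(g)}$.

\subsection{Cartan subalgebras and normalizers}
To prove both theorems together, we call $A\subset P$ a \emph{pair} if $P$ is a factor and either $A=P$ or $A$ is a Cartan subalgebra. Let $\N$ be the group of unitaries of $P$ that normalize $A$. A partial isometry $v$ \emph{normalizes} $A$ if $v^*v,vv^*\in A$ and $vAv^*=vv^*Avv^*$. Two projections of $A$ that are equivalent in $P$ are equivalent through such a $v$; in the Cartan case this follows from ergodicity by exhaustion.

Fix a cyclic and separating vector $\xi$ in the positive cone of $L^2(P)$. The metric $d(a,b)=\|(a-b)\xi\|+\|\xi(a-b)\|$ defines the $*$-strong topology on bounded sets.

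\begin{lemma}\label{unitary}
Let $c\in P$ be a contraction whose polar part $v$ normalizes $A$. Then $d(c,\N)\le2\varepsilon(c)$, where $\varepsilon(c)=\|(1-c^*c)\xi\|+\|\xi(1-cc^*)\|$.
\end{lemma}

\begin{proof}
By functional calculus, $d(c,v)\le\varepsilon(c)$ and $\varepsilon(v)\le\varepsilon(c)$. So it suffices to show that $d(v,\N)\le\varepsilon(v)$. If $1-v^*v\sim1-vv^*$, then $v$ extends to some $z\in\N$, and $d(v,z)=\varepsilon(v)$. This covers the case where $v^*v$ is finite. Otherwise, choose infinite projections $e_j\le v^*v$ in $A$ that decrease to $0$. Both defect projections of $v(1-e_j)$ are infinite, hence equivalent. Apply the first case to $v(1-e_j)$ and let $j\to\infty$.
\end{proof}

\section{Actions on fields of factors}\label{factors}

Up to and including Theorem \ref{actions}, $\G$ is any amenable discrete measured groupoid and $(A_x\subset B_x)_{x\in X}$ is a field of pairs, with normalizers $\N_x$ and direct integral $A\subset B$. Isomorphisms are required to respect the $A_x$, and the unitaries $u(g,h)$ and $w_g$ are required to lie in $\N_{t(g)}$. For Theorem A one takes $A_x=B_x$, and then these requirements are void.

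\begin{definition}
A cocycle action $(\alpha,u)$ is \emph{centrally free} if, for a.e.\ $g\in\G\setminus X$ with $s(g)=t(g)=x$, there is a central sequence $(a_n)$ of $B_x$ with $a_n\in A_x$ and $\alpha_g(a_n)\not\approx a_n$.
\end{definition}

Fix a countable group $\Lambda$ of full bisections that covers $\G$. For $\sigma\in\Lambda$, let $\sigma_x$ be the element of $\sigma$ with source $x$. Then $\Lambda$ acts on $X$ by $\sigma x=t(\sigma_x)$. Put
\[
X_\sigma=\{x\in X:\sigma x=x\text{ and }\sigma_x\text{ is not a unit}\}.
\]
Let $D\subset B_\omega$ be the von Neumann subalgebra of elements represented by sequences in $A$. The automorphisms $\alpha_\sigma$ induce a genuine action of $\Lambda$ on $D$, and $\tau:D\to L^\infty(X)$ is equivariant.

\begin{lemma}\label{gauss}
If $(\alpha,u)$ is centrally free, there is a unitary $b\in D$ whose translates $\alpha_\sigma(b)$ commute with each other and satisfy $\tau\bigl((b^*\alpha_\sigma(b))^j\bigr)=0$ on $X_\sigma$, for all $\sigma\in\Lambda$ and $j\neq0$.
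\end{lemma}

\begin{proof}
Fix $\sigma$. For $x\in X_\sigma$, central freeness gives a central sequence of self-adjoint contractions $a_n(x)\in A_x$ with $\inf_n\|(\alpha_{\sigma_x}(a_n(x))-a_n(x))\xi_x\|>0$. Choose it measurably, and put $a_n(x)=0$ for $x\notin X_\sigma$. This defines $a\in D$. The self-adjoint element $a_\sigma=a-\tau(a)$ satisfies
\begin{equation}\label{moved}
\tau(a_\sigma)=0,\qquad\tau\bigl((\alpha_\sigma(a_\sigma)-a_\sigma)^2\bigr)>0\ \text{ a.e. on }X_\sigma.
\end{equation}

Let $F$ be the free group on the letters $[\sigma]$, $\sigma\in\Lambda$. For a word $W\in F$ and a unitary $b$ in $A$ or in $D$, let $W(b)$ be obtained by substituting $\alpha_\sigma(b)$ for $[\sigma]$. Let $T$ be the set of all maps
\[
\chi_b:F\to L^\infty(X),\qquad\chi_b(W)=\tau(W(b)),
\]
where $b$ is a unitary of $D$.

We claim that $T$ is closed under pointwise weak limits and pointwise products. A map $\chi$ lies in $T$ if and only if there is a central net of unitaries $b_i\in A$ with $W(b_i)\to\chi(W)$ weakly for all $W$. Indeed, by separability such a net can be replaced by a sequence. This description shows that $T$ is closed under limits. Now let $b=(b_n)$ and $c=(c_m)$ be unitaries of $D$. For fixed $n$ and $m\to\omega$, we have $W(b_nc_m)\approx W(b_n)W(c_m)$, which tends weakly to $W(b_n)\chi_c(W)$. Letting next $n\to\omega$, we obtain $\chi_b(W)\chi_c(W)$. The unitaries $b_nc_m$ are central for this iterated limit, so $\chi_b\chi_c\in T$.

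Let $a\in D$ be self-adjoint with $\tau(a)=0$. For $W=[\sigma_1]^{\epsilon_1}\cdots[\sigma_r]^{\epsilon_r}$, put $h_l=\epsilon_l\alpha_{\sigma_l}(a)$ and $q_a(W)=\tau((h_1+\dots+h_r)^2)$. Since $\tau$ is a trace and $\tau(h_l)=0$, Taylor expansion gives, in norm,
\[
\chi_{\exp(ia/\sqrt n)}(W)=\tau\bigl(e^{ih_1/\sqrt n}\cdots e^{ih_r/\sqrt n}\bigr)=1-\frac{q_a(W)}{2n}+O(n^{-3/2}).
\]
Taking $n$-th powers and letting $n\to\infty$, we find that $\exp(-q_a/2)\in T$.

Enumerate the elements $a_\sigma$ as $a^1,a^2,\dots$. The maps $\exp(-\frac n2(q_{a^1}+\dots+q_{a^n}))$ lie in $T$ and decrease, so their limit is some $\chi_b$. Thus $\chi_b(W)$ is the indicator function of the set where all the $q_{a_\sigma}(W)$ vanish. If $W$ is a commutator, then $h_1+\dots+h_r=0$. So $\tau(W(b))=1$, which forces $W(b)=1$. If $W=([1]^{-1}[\sigma])^j$ with $j\neq0$, then $q_{a_\sigma}(W)>0$ on $X_\sigma$ by \eqref{moved}, so $\chi_b(W)=0$ there.
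\end{proof}

A \emph{tower} is a field of projections $p_k\in A_{t(k)}$, $k\in\G$, such that within each $\G^x$ they are mutually orthogonal and only finitely many are nonzero. A tower defines orthogonal projections $Q_g$ on $L^2(B_{t(g)})$ by
\[
Q_g\eta=\sum_{k\in\G^{s(g)}}p_{gk}\,\eta\,\alpha_g(p_k).
\]
The single condition $Q_g\to1$ expresses that the towers are almost full, almost central and almost equivariant.

\begin{lemma}[Rokhlin lemma]\label{rokhlin}
If $(\alpha,u)$ is centrally free, there are towers $p^m$ such that $Q^m_g\to1$ strongly for a.e.\ $g\in\G$.
\end{lemma}

\begin{proof}
Take $b$ from Lemma \ref{gauss}. Its translates and $L^\infty(X)$ generate an invariant abelian algebra $L^\infty(Y,\nu)\subset D$, where $\nu$ is given by $\int\tau(\cdot)\,d\mu$. We obtain a nonsingular action of $\Lambda$ on $Y$ and an equivariant factor map $\pi:Y\to X$. On $\pi^{-1}(X_\sigma)$ the function $b^*\alpha_\sigma(b)$ is uniformly distributed on the circle, so $\sigma y\ne y$ a.e.\ there. On the other hand, $\alpha_\sigma$ is the identity over the set where $\sigma_x$ is a unit. Therefore $\sigma y=y$ if and only if $\sigma_{\pi(y)}$ is a unit.

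Let $\R$ be the orbit relation of $\Lambda$ on $Y$. By the above, $\delta(\sigma y,y)=\sigma_{\pi(y)}$ is a well defined homomorphism $\R\to\G$, and $\delta(y,\cdot)$ maps the orbit of $y$ bijectively onto $\G^{\pi(y)}$. So Reiter functions for $\G$ pull back to Reiter functions for $\R$. By \cite{CFW}, $\R$ is an increasing union of subrelations $\R_m$ with finite classes. Choose a point $r_m(y)$ in each $\R_m$-class, and put $\kappa_m(y)=\delta(y,r_m(y))\in\G^{\pi(y)}$. For every $\sigma$ and a.e.\ $y$, we have
\[
\kappa_m(\sigma y)=\sigma_{\pi(y)}\,\kappa_m(y)\quad\text{for all large }m.
\]
For a bisection $S$, let $e^m_S\in D$ be the indicator function of $\{y:\kappa_m(y)\in S\}$. Partition $\G$ into bisections $S_i$. The last identity shows that
\begin{equation}\label{equiv}
\sum_ie^m_{\sigma S_i}\,\alpha_\sigma(e^m_{S_i})\to1\quad\text{strongly as }m\to\infty.
\end{equation}

It remains to lift these projections to $A$. For a tower $p$ and a bisection $S$, define $p_S\in A1_{t(S)}$ by $p_S(t(k))=p_k$ for $k\in S$. Fix $m$. Lift the $e^m_{S_i}$ to sequences of mutually orthogonal projections $p^{m,n}_{S_i}\in A1_{t(S_i)}$, with $p^{m,n}_{S_i}=0$ for $i>n$. This defines towers $p^{m,n}$. For every bisection $S$, the sequence $(p^{m,n}_S)_n$ represents $e^m_S$, because this is true after cutting by each $1_{t(S\cap S_i)}$.

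Let $Q^{m,n}_\sigma$ be the direct integral of the projections $Q^{m,n}_g$, $g\in\sigma$. For $\eta\in L^2(B)$,
\[
\langle Q^{m,n}_\sigma\eta,\eta\rangle=\sum_i\bigl\langle p^{m,n}_{\sigma S_i}\,\eta\,\alpha_\sigma(p^{m,n}_{S_i}),\eta\bigr\rangle.
\]
The terms are nonnegative. By centrality, the $i$-th term tends to $\langle\tau(e^m_{\sigma S_i}\alpha_\sigma(e^m_{S_i}))\eta,\eta\rangle$ as $n\to\omega$. So \eqref{equiv} gives $\lim_m\lim_{n\to\omega}\langle Q^{m,n}_\sigma\eta,\eta\rangle=\|\eta\|^2$. A diagonal choice yields a sequence of towers for which $Q_\sigma\to1$ strongly for every $\sigma\in\Lambda$. Along a subsequence, this convergence holds in almost every fiber.
\end{proof}

We now use double sequences indexed by $(m,n)$. Convergence means that $\lim_m\limsup_n$ of the error is zero, and centrality and $\approx$ refer to this limit. A sequence indexed by $n$ is viewed as independent of $m$. By Fatou's lemma, a.e.\ convergence in this sense implies convergence in measure.

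Fix towers $p^m$ as in Lemma \ref{rokhlin}. Let $a=(a_k)_{k\in\G^x}$ be a family in which each $a_k=(a^n_k)_n$ is a central sequence in $\N_x$. Its \emph{mean} is the double sequence of contractions
\[
\Pi_x(a)=\sum_{k\in\G^x}p^m_k\,a^n_k\,p^m_k.
\]

\begin{lemma}\label{mean}
For a.e.\ $x$ and $g$, the following hold for all such families.
\begin{enumerate}[\rm(i)]
\item $\Pi_x(a)\Pi_x(a')\approx\Pi_x(aa')$. If $a_k\approx a'_k$ for every $k$, then $\Pi_x(a)\approx\Pi_x(a')$. If $a_k=c$ does not depend on $k$, then $\Pi_x(a)\approx c$.
\item $\Pi_x(a)$ is central. If $\gamma^n\to\alpha_g$ are isomorphisms, then
\[
\gamma^n(\Pi_{s(g)}(a))\approx\Pi_{t(g)}\bigl(l\mapsto\gamma^n(a_{g^{-1}l})\bigr).
\]
\item $\Pi_x(a)\approx z$ for some double sequence $z$ in $\N_x$. If $x$ and $a$ depend measurably on a parameter, so does $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $m$ the sums are finite, and the $a_k^n$ asymptotically commute with the $p^m_k$. This gives the first two claims. The third follows because $Q^m_x\to1$ forces $\sum_kp^m_k\to1$.

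(ii) Put $q_k=\alpha_g(p^m_k)$ and $b_k=\gamma^n(a^n_k)$, and let
\[
C=\sum_kp^m_{gk}\,b_k\,p^m_{gk},\qquad C'=\sum_kq_k\,b_k\,q_k.
\]
Then $C$ is the right side of the claimed formula, and the left side is $\approx C'$. Let $\eta\in L^2(B_{t(g)})$ and $\eta_k=p^m_{gk}\eta q_k$, so that $Q^m_g\eta=\sum_k\eta_k$. For fixed $m$, centrality of the $b_k$ shows that both
\[
C\,(Q^m_g\eta)=\sum_kp^m_{gk}b_k\eta_k\qquad\text{and}\qquad(Q^m_g\eta)\,C'=\sum_k\eta_kb_kq_k
\]
are asymptotic to $\sum_k\eta_kb_k$ as $n\to\infty$. Hence
\[
\limsup_n\|C\eta-\eta C'\|\le2\|\eta-Q^m_g\eta\|,
\]
which tends to $0$ as $m\to\infty$. When $g$ is a unit and $\gamma^n=\id$, this says that every mean is central. For general $g$, centrality of $C$ then gives $\eta(C-C')\to0$. The same argument for $a^*$ gives $\eta(C-C')^*\to0$. So $C\approx C'$.

(iii) By (i), $\Pi_x(a)^*\Pi_x(a)\approx1\approx\Pi_x(a)\Pi_x(a)^*$. If $A_x$ is Cartan, each term of the double sequence $\Pi_x(a)$ is a partial isometry normalizing $A_x$. So in both cases Lemma \ref{unitary} shows that $d(\Pi_x(a),\N_x)\to0$. Select $z$ attaining this distance up to $1/m$.
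\end{proof}

Let $\mathcal C$ be the space of all cocycle actions on our field of pairs, and let $\U$ be the group of all fields $w$ as in Section \ref{groupoids}. Let $\mathcal K$ be the closure of $\{(\Ad z_x)_x:z_x\in\N_x\}$ in the group of fields of automorphisms. We give them the topology of convergence in measure, that is, strong convergence of the corresponding unitary operators between direct integrals. A sequence converges if and only if every subsequence has a further subsequence converging a.e.\ to the same limit. It follows that all three are closed subsets of Polish spaces, and that the Polish group $H=\U\rtimes\mathcal K$ acts continuously on $\mathcal C$.

\begin{lemma}\label{EU}
Let $\ba=(\alpha,u)$ and $\bb=(\beta,v)$ be centrally free elements of $\mathcal C$.
\begin{enumerate}[\rm(i)]
\item If $\beta_g\alpha_g^{-1}\in\overline{\Ad\N_{t(g)}}$ for a.e.\ $g$, then $\bb\in\overline{\U\cdot\ba}$.
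\item For every neighborhood $V$ of $1$ in $H$, there is an open set $O\ni\ba$ such that $O\cap\U\cdot\ba\subset V\cdot\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Select $(\alpha^n,u^n)\in\U\cdot\ba$ with $\alpha^n_g\to\beta_g$ for a.e.\ $g$. By the first identity in \eqref{cocycle}, $\Ad u^n(g,h)\to\Ad v(g,h)$. So the sequences $c(g,h)=u^n(g,h)v(g,h)^*$ are central. Substitute $u^n=cv$ in the second identity of \eqref{cocycle}. Move the factors $v$ to the right and cancel them, using the same identity for $\bb$. We get
\[
\alpha^n_g(c(h,k))\,c(g,hk)\approx c(g,h)\,c(gh,k).
\]
Use the mean associated with $\bb$ to choose $y_g\approx\Pi_{t(g)}(l\mapsto c(g,g^{-1}l))$ in $\N_{t(g)}$, with $y_g=1$ when $g$ is a unit. Put $k=(gh)^{-1}l$ in the relation above and take the mean over $l\in\G^{t(g)}$. By Lemma \ref{mean},
\[
\alpha^n_g(y_h)\,y_g\approx c(g,h)\,y_{gh}.
\]
Since the $y_g$ are central, we have $\Ad y_g^*\circ\alpha^n_g\to\beta_g$ and
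\[
y_g^*\,\alpha^n_g(y_h^*)\,u^n(g,h)\,y_{gh}\approx y_{gh}^*\,v(g,h)\,y_{gh}\approx v(g,h).
\]
Thus $y^*\cdot(\alpha^n,u^n)\to\bb$.

(ii) Otherwise there are $w^n\in\U$ with $w^n\cdot\ba\to\ba$ and $w^n\cdot\ba\notin V\cdot\ba$ for all $n$. We may assume that the convergence holds a.e. Convergence of the isomorphisms says that each $w_g=(w^n_g)_n$ is central. Convergence of the $2$-cocycles then says that
\[
w_g\,\alpha_g(w_k)\approx w_{gk}.
\]
Use the mean associated with $\ba$ to choose $z_x\approx\Pi_x(l\mapsto w_l)$ in $\N_x$. Put $k=g^{-1}l$ and take the mean over $l$. This gives $w_g\alpha_g(z_{s(g)})\approx z_{t(g)}$. So the field $w'_g=z_{t(g)}^*w_g\alpha_g(z_{s(g)})$ tends to $1$ in $\U$, while $\Ad z\to\id$ in $\mathcal K$. By \eqref{inner}, $w^n\cdot\ba=(\Ad z)\cdot w'\cdot\ba$. This lies in $V\cdot\ba$ for suitable $(m,n)$, a contradiction.
\end{proof}

\begin{theorem}\label{actions}
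Let $\ba=(\alpha,u)$ and $\bb=(\beta,v)$ be centrally free cocycle actions of an amenable discrete measured groupoid on a field of pairs. Assume that $\beta_g\alpha_g^{-1}\in\overline{\Ad\N_{t(g)}}$ for a.e.\ $g$. Then $\bb\in H\cdot\ba$. In particular, $\ba$ and $\bb$ are cocycle conjugate.
\end{theorem}

\begin{proof}
Lemma \ref{EU}(i), applied in both directions, shows that $\U\cdot\ba$ and $\U\cdot\bb$ have the same closure $\mathcal Y$. By \eqref{inner} and continuity, the Polish space $\mathcal Y$ is $H$-invariant. By Lemma \ref{EU}(ii), $V\cdot\ba$ is somewhere dense in $\mathcal Y$ for every neighborhood $V$ of $1$.

Suppose that $H\cdot\ba$ is covered by countably many closed nowhere dense sets $F_j\subset\mathcal Y$. By the Baire category theorem in $H$, one of the closed sets $\{h:h\cdot\ba\in F_j\}$ contains a set $h_0V$ with $V$ a neighborhood of $1$. Then $V\cdot\ba\subset h_0^{-1}F_j$ is nowhere dense, a contradiction.

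So $H\cdot\ba$ is not meager. Being analytic, it has the Baire property, and is therefore comeager in a nonempty open set $O\subset\mathcal Y$. By invariance it is comeager in $H\cdot O$, which is dense since it contains $H\cdot\ba$. Thus $H\cdot\ba$ is comeager in $\mathcal Y$. The same holds for $H\cdot\bb$, so the two orbits meet.
\end{proof}

We return to inclusions, and take $A_x=B_x$ for the rest of this section.

\begin{lemma}\label{free}
If $B\subset M$ is as in Theorem A, the associated cocycle action is centrally free.
\end{lemma}

\begin{proof}
Suppose not. By Theorem \ref{inj}(iii), there are a non-null bisection $S\subset\G\setminus X$ on which $s=t$, and unitaries $z_g\in\wt B_{t(g)}$ with $\wt\alpha_g=\Ad z_g$ for $g\in S$. Put $e=1_{t(S)}$. The $z_g$ define a unitary $z$ of $\wt Be$. Extend $S$ by units to a full bisection $\sigma$.

The automorphism $\Ad\lambda_\sigma$ of $M$ commutes with $E$. Its canonical extension, which is $\Ad\lambda_\sigma$ on $\wt M$, therefore restricts to $\wt\alpha_\sigma$ on $\wt B$. Hence $z^*\lambda_\sigma e=z^*\lambda_S$ is a nonzero element of $\wt B'\cap\wt M$. Its image under the extended expectation $\wt M\to\wt B$ is $z^*E(\lambda_S)=0$. This contradicts $\wt B'\cap\wt M\subset\wt B$.
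\end{proof}

\begin{proof}[Proof of Theorem A]
An isomorphism of the inclusions gives a cocycle conjugacy through an isomorphism $\rho$ of the groupoids. Since inner automorphisms have trivial module, (1) implies (2).

Assume (2) and identify the two groupoids through $\rho$. By Theorem \ref{inj}(i), select isomorphisms $\theta_x:B_{1,x}\to B_{2,x}$ with $\md(\theta_x)=\phi_x$. In types I and $\mathrm{II}_1$, select arbitrary isomorphisms instead. Put $(\alpha,u)=\theta\cdot(\alpha_1,u_1)$. In all cases, the automorphisms $\alpha_{2,g}\alpha_g^{-1}$ have trivial module, so they are approximately inner by Theorem \ref{inj}(ii). Both cocycle actions are centrally free by Lemma \ref{free}. They are cocycle conjugate by Theorem \ref{actions}, and hence the inclusions are isomorphic.
\end{proof}

\section{Actions on fields of Cartan inclusions}

Theorem \ref{actions} already covers Cartan pairs. To deduce Theorem B, we only need the counterparts of Theorem \ref{inj} and Lemma \ref{free}.

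\begin{theorem}\label{injcartan}
Let $A\subset P$ and $A_1\subset P_1$ be Cartan subalgebras of injective factors of the same type. Let $\theta\in\Aut(P)$ satisfy $\theta(A)=A$.
\begin{enumerate}[\rm(i)]
\item In types $\mathrm I$ and $\mathrm{II}_1$ the two pairs are isomorphic. In the other types, every isomorphism between the flows of weights is the module of an isomorphism of pairs.
\item If $\md(\theta)=\id$, then $\theta\in\overline{\Ad\N}$.
\item If $\theta(a_n)\approx a_n$ for every central sequence of $P$ with terms in $A$, then $\theta|_A=\Ad z|_A$ for some $z\in\N$.
\end{enumerate}
\end{theorem}

These are classical results of ergodic theory. By \cite{FM,CFW}, the pair $A\subset P$ comes from an ergodic hyperfinite equivalence relation $\mathcal S$, whose associated flow is the flow of weights of $P$. Part (i) is the Dye--Krieger classification \cite{Kr} together with the surjectivity of the module \cite[Theorem 2.2]{ST98}. For (ii), $\theta$ is the product of an automorphism of $\mathcal S$ and the multiplier of a $1$-cocycle $\mathcal S\to\mathbb T$. The first factor has trivial module, so it lies in the closure of the full group \cite{HO,CK}. The cocycle is a coboundary on every subrelation with finite classes, so it is a limit of coboundaries. Part (iii) is \cite[Lemma 2.4]{CK}.

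Let $A\subset B\subset M$ be as in Theorem B. By \cite[Theorem 1.1]{Aoi}, there is a faithful normal conditional expectation $E:M\to B$, and $A$ is Cartan in $B$. Also $B'\cap M\subset A\subset B$. So Section \ref{groupoids} applies, and $A\subset B$ decomposes into Cartan pairs $A_x\subset B_x$.

\begin{lemma}\label{cartan}
After perturbation by a field of unitaries, the cocycle action associated with $B\subset M$ is a centrally free cocycle action on the field of pairs $(A_x\subset B_x)_{x\in X}$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Lambda$, and let $v$ be a unitary of $M$ normalizing $A$. The element $c=E(v\lambda_\sigma^*)$ satisfies $c\,\alpha_\sigma(a)=vav^*c$ for all $a\in A$. By maximal abelianness, its polar part conjugates a corner of $\alpha_\sigma(A)$ onto a corner of $A$. As $v$ varies, the elements $c$ span a weakly dense subspace of $B$. So for a.e.\ $g$ there is a nonzero partial isometry $b\in B_{t(g)}$ that conjugates a corner of $\alpha_g(A_{s(g)})$ onto a corner of $A_{t(g)}$.

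After cutting $b$ down, we can find partial isometries $v_i$ normalizing $A_{t(g)}$ and $v_i'$ normalizing $\alpha_g(A_{s(g)})$, with the same finite or countable index set, such that
\[
v_i^*v_i=bb^*,\qquad v_i'^*v_i'=b^*b,\qquad\sum_iv_iv_i^*=\sum_iv_i'v_i'^*=1.
\]
The unitary $\sum_iv_ibv_i'^*$ conjugates $\alpha_g(A_{s(g)})$ onto $A_{t(g)}$. Perturbing by a measurable choice of such unitaries, we arrange that $\alpha_g(A_{s(g)})=A_{t(g)}$. Then $u(g,h)\in\N_{t(g)}$ by \eqref{cocycle}.

Suppose that this cocycle action is not centrally free. Theorem \ref{injcartan}(iii) gives a non-null bisection $S\subset\G\setminus X$ on which $s=t$, and a unitary $z$ of $B1_{t(S)}$, such that $z^*\lambda_S$ commutes with $A$. This element is nonzero and $E(z^*\lambda_S)=0$. This contradicts $A'\cap M=A\subset B$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Condition (2) is necessary as before. Conversely, assume (2) and identify the groupoids through $\rho$. Choose the two cocycle actions as in Lemma \ref{cartan}; this does not change their modules. By Theorem \ref{injcartan}(i), we can transport the first action to the field of pairs of the second in such a way that the modules agree. By Theorem \ref{injcartan}(ii), the hypothesis of Theorem \ref{actions} then holds. The resulting cocycle conjugacy carries each $A_{1,x}$ onto $A_{2,x}$. So the induced isomorphism $M_1\to M_2$ carries $A_1$ onto $A_2$ and $B_1$ onto $B_2$.
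\end{proof}

\end{document}
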